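# Central limit theorems for the cube method of balanced sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cube method draws a sample with prescribed inclusion probabilities while balancing $p$ auxiliary totals. Asymptotic normality of the resulting Horvitz–Thompson estimator has been an open problem. We prove it for the standard fast algorithm in random order, for any fixed $p$ and with no model for the study variable. We need second moments and a lattice-or-density condition, and we show that second moments alone do not suffice. The customary Deville–Tillé variance formula can be asymptotically too large or too small for this algorithm. For a projection version of the method, we prove asymptotic normality with the Deville–Tillé variance, and $p$ may grow.

## 1. Introduction

### 1.1 The problem

A population has $N$ units. Unit $k$ has an inclusion probability $\pi_k\in(0,1)$, a vector $a_k\in\mathbb R^p$ and a value $y_k\in\mathbb R$. In survey terms, $a_k$ and $y_k$ are the auxiliary variables and the study variable, each divided by $\pi_k$. For a random sample $I\in\{0,1\}^N$ with $EI_k=\pi_k$, the error of the Horvitz–Thompson estimator is
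$$Z_N=\sum_k y_k(I_k-\pi_k).$$

The cube method of Deville and Tillé [10] starts from $z=\pi$. A unit is *decided* once $z_k\in\{0,1\}$, and then $I_k=z_k$. A *cube step* uses a vector $u\ne0$, supported on undecided units, with $\sum_k a_ku_k=0$. The line through $z$ in direction $u$ leaves $[0,1]^N$ at two points, $z+\lambda_+u$ and $z-\lambda_-u$. The step moves to one of them, with the probabilities that preserve the mean.

When no step is possible, at most $p$ units are undecided. They are decided by a *landing* rule. We allow any landing rule that preserves the mean.

Put $w_k=\pi_k(1-\pi_k)$. Up to a degrees-of-freedom factor, the Deville–Tillé approximation [11] to $\operatorname{Var}Z_N$ is
$$V_N=\min_\beta\sum_k w_k(y_k-\beta^\top a_k)^2=\sum_k w_ke_k^2,$$
where the $e_k$ are the residuals at the minimum.

A limit theorem must specify how $u$ is chosen. For example, if $\pi_k=1/2$ and $a_k=1$, the direction $(1,\dots,1,-1,\dots,-1)$ gives only two possible samples. We study two rules.

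**The fast method.** Units arrive one per step, in uniformly random order. A unit is *carried* if it has arrived and is undecided. If the arriving vector and the carried vectors are linearly independent, no value changes. Otherwise they satisfy a linear relation $u$, unique up to scale, and we take a cube step along it. The carried vectors are therefore always independent.

This is the algorithm of Chauvet and Tillé [8], which uses a relation among the first $p+1$ undecided units. When there are several such relations, they allow any choice, and we take the one that appears first.

**The projection method.** Choose a pivot $j$ uniformly among the undecided units. Use the allowed direction that minimizes $\sum u_k^2/w_k$ subject to $u_j=1$. If there is none, finish in any way that preserves the mean. This is the weighted projection implementation of [10], applied to a random coordinate vector.

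### 1.2 Previous results

- Hájek [13] and Berger [1] proved central limit theorems for rejective and other high-entropy designs, where the only constraint is the sample size.
- Chauvet [6] proved mean-square consistency for the fast method.
- Chauvet [7] proved a central limit theorem for ordered pivotal sampling, which is the case $p=1$, $a_k=1$. He left "a central-limit theorem for the cube method and an arbitrary set of auxiliary variables" as an open problem.
- Davezies, Hollard and Vergara Merino [9] derived asymptotic normality under a linear outcome model and an unproved Poisson approximation, their Conjecture 1. They also conjectured that their results hold without linearity.
- The formula $V_N$ comes from a heuristic comparison with conditioned Poisson sampling. It was not expected to hold for low-entropy designs such as those with a fixed order [5]. Breidt and Chauvet [3] used the martingale structure to approximate the variance by simulation.
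- Harshaw, Sävje, Spielman and Zhang [15] and Chatterjee, Dey and Goswami [4] proved central limit theorems for the Gram–Schmidt walk. That design penalizes imbalance instead of imposing exact constraints.

### 1.3 New results

Populations are deterministic, and all probabilities refer to the design. For the fast method we use two conditions.

**(P)** The dimension $p$ is fixed. The empirical law $\mu_N$ of $(a_k,\pi_k,y_k)$ converges weakly to a law $\mu$ on $\mathbb R^p\times(0,1)\times\mathbb R$, and
$$\int(|a|^2+y^2)\,d\mu_N\to\int(|a|^2+y^2)\,d\mu<\infty .$$
Under $\mu$, the vector $a$ is not confined to a proper linear subspace.

Under (P), $V_N/N\to\sigma_{DT}^2:=\min_\beta E_\mu[\pi(1-\pi)(y-\beta^\top a)^2]$.

Draw $(a,\pi)$ from $\mu$, then draw $I\sim\mathrm{Bernoulli}(\pi)$, and put $\xi=(\pi-I)a$. Let $\Gamma$ be the closed subgroup of $\mathbb R^p$ generated by the support of $\xi$.

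**(S)** Some convolution power of the law of $\xi$ is not singular with respect to Haar measure on $\Gamma$. Also $a_k,\pi_ka_k\in\Gamma$ for every unit.

The first part is the usual "spread out" condition for random walks. It holds in each of the following cases.

- The pair $(a,\pi)$ takes finitely many rational values. Then $\Gamma$ is discrete.
- The probability $\pi$ and some coordinates of $a$ take finitely many rational values, and the other coordinates have a conditional density. Then $\xi$ has a density on $\Gamma$.
- The pair $(a,\pi)$ is a real-analytic function of a vector with a density on a connected open set, and $\pi$ is not constant. No nonzero linear functional is then constant on both $\pi a$ and $(\pi-1)a$. So a suitable sum of $p$ independent such terms has a density, and $\Gamma=\mathbb R^p$.

For i.i.d. populations from such a law, with finite second moments and $a$ spanning $\mathbb R^p$, both (P) and (S) hold almost surely.

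**Theorem 1.** Under (P) and (S), the fast method satisfies
$$Z_N/\sqrt N\Rightarrow\mathcal N(0,\sigma^2),\qquad \operatorname{Var}(Z_N)/N\to\sigma^2 .$$
The constant $\sigma^2$, defined in (4), depends only on $\mu$. It is positive unless $y$ is $\mu$-a.s. linear in $a$. It is at most $(p+1)\sigma_{DT}^2$. It equals $\sigma_{DT}^2$ if $E_\mu[y\mid a,\pi]$ is linear in $a$.

The next result is the Poisson approximation property conjectured in [9], for the fast method.

**Theorem 2.** Under (P) alone, for every fixed $r\ge1$ the fast method satisfies
$$\max_{|F|=r}\Big|E\prod_{k\in F}(I_k-\pi_k)\Big|\to0 .$$

**Theorem 3.** For the fast method:

(a) There are populations satisfying (P) and (S), with all $\pi_k=1/2$, for which $\sigma^2=\frac34\sigma_{DT}^2>0$.

(b) There are populations satisfying (P) and (S) for which $\sigma^2=\frac{16}{15}\sigma_{DT}^2>0$.

(c) There are bounded populations satisfying (P) for which $Z_N/\sqrt N$ has a non-normal limit.

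So randomizing the order does not validate the Deville–Tillé formula. For this algorithm, the normality asserted in [9] survives without linearity under (S), but the variance formula does not.

**Theorem 4.** Let $p$ and the population depend arbitrarily on $N$, with $G=\sum w_ka_ka_k^\top$ invertible and $V_N>0$. Put $\kappa=\max_k a_k^\top G^{-1}a_k$, and suppose that
$$\kappa\log N\,\Big(1+V_N^{-1/2}\sum_kw_k|y_k|\Big)\to0 .$$
Then the projection method can be coupled with independent $J_k\sim\mathrm{Bernoulli}(\pi_k)$ so that
$$Z_N=\sum_ke_k(J_k-\pi_k)+o_P(\sqrt{V_N}).$$
If also $\max|e_k|=o(\sqrt{V_N})$, then $Z_N/\sqrt{V_N}\Rightarrow\mathcal N(0,1)$.

For example, let $n=\sum\pi_k$ and take the usual scaling $\kappa=O(p/n)$, $\sum w_k|y_k|=O(\sqrt{nV_N})$. The hypothesis then holds when $p\log N=o(\sqrt n)$. The sampling fraction may tend to zero.

Other rules for choosing $u$ are not covered here. We also do not know whether the first part of (S) can be dropped for i.i.d. populations.

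### 1.4 Method

We use the idea of Chatterjee, Dey and Goswami [4]. The error is a martingale, and the random order makes the unprocessed units a simple random sample. Concentration then lets one replace the walk, apart from a short final stretch, by a simpler *skeletal process*.

For the projection method, the skeleton is a Poisson sample, and Section 6 adapts their argument. In the fast method, each correction falls on at most $p$ carried units and does not become small. The skeleton is then a Markov chain, and the main new work is to prove that it is ergodic.

## 2. Lifetimes

Sections 2–5 concern the fast method. For numbers $g_k$ attached to the units, put $M_t(g)=\sum_kg_k(z_k(t)-\pi_k)$. This is a martingale, also conditionally on the order. Each step changes at most $p+1$ coordinates, and $\sum_tE(\Delta z_k(t))^2\le w_k$. By Cauchy–Schwarz and the balancing constraint,
$$EM_N(g)^2\le(p+1)\sum_kw_kg_k^2,\qquad M_t(\beta^\top a)=0. \tag{1}$$

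Fix points $(b_l,\rho_l)$, $1\le l\le p$, in the support of $(a,\pi)$ with the $b_l$ linearly independent. A linear change of coordinates does not affect the algorithm, so we take the $b_l$ to be the standard basis. Put
$$\rho=(\rho_1,\dots,\rho_p),\qquad \rho_0=\min_l\min(\rho_l,1-\rho_l),\qquad \varepsilon_0=\min\big(\rho_0/2,\,1/(2\sqrt p)\big).$$
Let $B_l$ be the open ball of radius $\varepsilon_0$ about $(b_l,\rho_l)$.

**Lemma 5.** Suppose that, given the past, each arrival lies in each $B_l$ with probability at least $q>0$. From any state, the expected number of steps until a carried unit $i$ is decided is at most $C(1+|a_i|^2)$, where $C=C(p,\rho_0,q)$.

*Proof.* Let $W$ be the span of the carried vectors other than $a_i$. It is a proper subspace, so some $b_l$ has distance at least $p^{-1/2}$ from it. Call the next arrival *good* if it lies in $B_l$ for the first such $l$.

Suppose that $p$ consecutive arrivals are good and that $i$ is still carried afterwards. Call these arrivals *new*. At each of these steps and for each new unit $k$ present, we construct a linear functional $f_k$. It satisfies $f_k(a_k)=1$ and vanishes on the vectors of all units present other than $i$ and $k$.

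For the unit $j$ that has just arrived, such an $f_j$ exists with norm at most $2\sqrt p$. For an earlier new unit $k$, replace $f_k$ by $f_k-f_k(a_j)f_j$. Since $|a_j|\le2$, all norms stay below $K=2\sqrt p(1+4\sqrt p)^p$.

Applying $f_k$ to $\sum_ma_m\Delta z_m=0$ gives $|\Delta z_k|\le K|a_i||\Delta z_i|$. At the end at most $p$ units are carried, and $i$ is one of them. Hence some new unit has been decided, and it has moved by at least $\rho_0/2$. Over these $p$ steps, therefore,
$$|a_i|^2\sum(\Delta z_i)^2\ge c:=\rho_0^2/(4pK^2).$$

Cut time into blocks of $p$ steps. Each block consists of good arrivals with conditional probability at least $q^p$. The total expected quadratic variation of $z_i$ is at most $1/4$. So the expected number of blocks that begin with $i$ carried is at most $q^{-p}(1+|a_i|^2/(4c))$. ∎

**Using the random order.** Let $\mu_{N,t}$ be the empirical law of the units that have not arrived after $t$ steps. Fix $\delta>0$ and a weak neighbourhood $\mathcal U$ of $\mu$. Let $\tau$ be the first $t$ such that $\mu_{N,t}\notin\mathcal U$ or $t\ge(1-\delta)N$.

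By Hoeffding's inequality [16], the mean of a bounded function over a simple random sample of size at least $\delta N$ has a fixed deviation with probability $O(e^{-cN})$. A union bound over $t$ and finitely many test functions gives
$$P(\tau<(1-\delta)N)\to0. \tag{2}$$

We always take $\mathcal U$ so small that its members give each $B_l$ mass at least $q=\frac12\min_l\mu(B_l)$. Lemma 5 then bounds the time a unit is carried before $\tau$, with a constant depending only on $\mu$. To see this, continue after $\tau$ with i.i.d. arrivals from $\mu$.

**Proof of Theorem 2.** At any step up to $\tau$, a given unit $j$ arrives with conditional probability at most $1/(\delta N)$. Condition (P) implies $\max_i|a_i|^2=o(N)$. So, uniformly in $i\ne j$,
$$P(j\text{ arrives while }i\text{ is carried})\le\delta+o(1)+\frac{C(1+|a_i|^2)}{\delta N}=\delta+o(1).$$

Condition on the order and count the landing as a last step. Stop the product $\prod_{k\in F}(z_k(t)-\pi_k)$ just before a unit of $F$ first arrives while another is carried. Until then at most one factor changes at each step, so the stopped product is a martingale with mean zero. All products are bounded by $1$. The expectation in the theorem is therefore at most $2r^2(\delta+o(1))$ in absolute value. Let $\delta\to0$. ∎

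## 3. The skeletal chain

Assume (P) and (S). Call an arrival *admissible* if $a,\pi a\in\Gamma$. Call a law admissible if it is concentrated on such arrivals. Every point in the support of $(a,\pi)$ is admissible, because $\pi a$ and $(\pi-1)a$ lie in the support of $\xi$. In particular, $\mathbb Z^p\subset\Gamma$ and $\rho\in\Gamma$.

A *state* $s$ is a set of triples $(a_k,y_k,z_k)$ with linearly independent $a_k\in\Gamma$, with $z_k\in(0,1)$, and with *balance* $S(s)=\sum a_kz_k$ in $\Gamma$. States are close if they have the same size and their entries are close. A step with arrival $(a,\pi,y)$ changes the balance by
$$\pi a-\sum_{k\text{ decided in this step}}I_ka_k. \tag{3}$$
Hence i.i.d. arrivals from an admissible law $\mu'$ define a Markov chain on states, with kernel $P_{\mu'}$. The *skeletal chain* has kernel $P=P_\mu$. The entries $y_k$ do not affect the dynamics.

A closed subgroup of $\mathbb R^p$ is the direct sum of a linear subspace and a discrete group. Let $H$ be this subspace for $\Gamma$. Then $\Gamma$ is a countable union of cosets of $H$, and sufficiently close points of $\Gamma$ differ by an element of $H$.

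### 3.1 Continuity

The algorithm can be discontinuous when several units are decided at once. The next lemma controls this.

A *word* is a finite sequence of admissible arrivals. A *pattern* records which units are decided at each step, and to which values. A pair $(s,\omega)$ of a state and a word is *generic* if the span of the carried vectors contains $H$ in $s$ and in every state reachable from $s$ along an initial segment of $\omega$.

**Lemma 6.**

(a) Fix $\omega$ and the vectors of $s$. The balances $S(s)$ for which $(s,\omega)$ is not generic lie in a Haar-null subset of $\Gamma$.

(b) If $(s,\omega)$ is generic and $(s',\omega')\to(s,\omega)$, then eventually the same patterns are possible. Along each pattern, the values $z_k$ and the step probabilities converge.

*Proof.* (a) By (3), a reachable balance has the form $S(s)+v$, where $v$ ranges over a fixed finite set. This balance lies in the span $W$ of the carried vectors, and there are finitely many possible $W$. If $W\not\supset H$, then $W-v$ meets each coset of $H$ in a null set.

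(b) By induction it suffices to treat one step. The perturbed vectors differ from the original ones by elements of $H$. So the carried span is unchanged, and the arriving vector belongs to it after perturbation exactly when it did before. If it does not belong, there is nothing more to prove.

Otherwise, consider one endpoint of the original cube step. Let $D$ be its set of undecided units and $S^+$ its balance. Make the same decisions in the perturbed system. By (3) this gives a balance $S'\in\Gamma$ close to $S^+$, so
$$S'\in S^++H\subset\operatorname{span}(a_k:k\in D)=\operatorname{span}(a'_k:k\in D).$$
Thus $\sum_{k\in D}a'_kz'_k=S'$ has a unique solution, which is close to the original one.

The resulting point lies on the perturbed line and on the boundary of the cube of the units present. It is therefore an endpoint of the perturbed step. Both endpoints converge in this way, and so do their probabilities. ∎

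### 3.2 Forgetting the initial state

Call $s$ *regular* if $(s,\omega)$ is generic for every $n$ and $\mu^{\otimes n}$-almost every $\omega$.

For $z^*\in(0,1)^p\cap\Gamma$, let $O_\gamma$ be the set of states with $p$ units that can be numbered so that $|a_l-b_l|\le\gamma$ and $|z_l-z^*_l|\le\gamma$. For small $\gamma$, this set is compact if the entries $y_k$ are ignored.

**Lemma 7.** There are $z^*$, $\gamma>0$, $n_0$ and a nonzero measure $\nu$ with the following properties.

(i) $P^{n_0}(s,\cdot)\ge\nu$ for all $s\in O_\gamma$.

(ii) For each open set $U$ of states and all admissible $\mu'$ close enough to $\mu$, we have $P_{\mu'}^{n_0}(s,U)\ge\nu(U)/2$ for all $s\in O_\gamma$.

(iii) $\nu$-almost every state is regular.

*Proof. Step 1: arrivals that smooth the balance.* There are support points $(a_j^\circ,\pi_j^\circ)$ and values $I_j\in\{0,1\}$, $j\le m$, with the following property. For every $\varepsilon>0$, if the $(a_j,\pi_j)$ are drawn independently from $\mu$ conditioned on the $\varepsilon$-balls about these points, then
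$$T=\sum_{j\le m}(\pi_j-I_j)a_j$$
has a nonsingular law on $\Gamma$. Otherwise, for every $m$, countably many product neighbourhoods with singular images would cover the support of $m$ independent copies of $(a,\pi,I)$. This would contradict (S).

Repeat the list twice. The convolution of two bounded integrable densities is continuous. So we may assume that, for every $\varepsilon$, the law of $T$ dominates a positive multiple of Haar measure on some ball in $\Gamma$.

*Step 2: a generic reference path.* Consider words over the finite alphabet consisting of the $(a_j^\circ,\pi_j^\circ)$ and the $(b_l,\rho_l)$. The set $(0,1)^p\cap\Gamma$ is open in $\Gamma$ and contains $\rho$. By Lemma 6(a), we can choose $z^*$ in it so that the state $s^*$ with vectors $b_l$ and values $z_l^*$ is generic for all these words.

Start from $s^*$. Send in $(a_1^\circ,\pi_1^\circ)$, followed by independent uniform choices among the $(b_l,\rho_l)$. By Lemma 5, this unit and the initial units are eventually decided. The value of this unit is a bounded martingale started in $(0,1)$, so it ends at $I_1$ with positive probability.

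Repeat this for $j=2,\dots,m$. We obtain a word of some length $n_0$ and a possible pattern in which all initial units are decided and the $j$th special arrival is decided to be $I_j$.

*Step 3: minorization.* Let $\Omega$ be the set of words whose $(a,\pi)$ entries lie in the open $\varepsilon$-balls about those of the reference word. By Lemma 6(b), for small $\varepsilon$ the reference pattern has probability at least some $c_1>0$ for all $s\in O_\varepsilon$ and $\omega\in\Omega$. Its final state $\Psi(s,\omega)$ carries a fixed set of non-special arrivals. By (3), its balance is
$$v(s)+T+T'.$$
Here $v(s)=S(s)-\sum_{k\in s}I_ka_k\in\Gamma$, and $T'$ depends only on the non-special arrivals. The final state is determined by the non-special arrivals and this balance. The map $\Psi$ is continuous, and
$$P_{\mu'}^{n_0}(s,\cdot)\ge K_{\mu'}(s,\cdot):=c_1\,\mu'^{\otimes n_0}\{\omega\in\Omega:\Psi(s,\omega)\in\cdot\}.$$

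Under $\mu^{\otimes n_0}$ conditioned on $\Omega$, the sum $T$ is independent of the non-special arrivals. Its law dominates a multiple of Haar measure on a ball, say of radius $2r$. Choose $\gamma\le\varepsilon$ so that $|v(s)-v(s^*)|<r$ on $O_\gamma$. The laws of $v(s)+T$, for $s\in O_\gamma$, then all dominate the same multiple of Haar measure on one ball of radius $r$.

Combining this common part with the law of the non-special arrivals gives a nonzero $\nu$ with $\nu\le K_\mu(s,\cdot)$ for all $s\in O_\gamma$. This proves (i).

For open $U$, the portmanteau theorem shows that $K_{\mu'}(s,U)$ is lower semicontinuous in $(s,\mu')$. It does not depend on the $y$ entries of $s$. Compactness gives (ii).

Under $\nu$, the balance has a Haar density given the carried vectors. Lemma 6(a) and Fubini's theorem give (iii). ∎

### 3.3 Reaching $O_\gamma$

Let $C_R$ be the set of states whose vectors all have norm at most $R$.

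**Lemma 8.** For each $R$ there are $n_1$ and $c>0$ such that the following holds for all admissible $\mu'$ close enough to $\mu$. From any state in $C_R$, the chain $P_{\mu'}$ hits $O_\gamma$ within $n_1$ steps with probability at least $c$.

*Proof.* Fix a small $\alpha>0$. A closed subsemigroup of a compact group is a subgroup. So finite sums of points in the support of $\xi$ are dense in the compact group $\Gamma/\mathbb Z^p$. Hence there are an integer $m$ and a finite list of support triples $(a,\pi,I)$ such that every element of this group is within $\alpha$ of a sum of at most $m$ listed values $(\pi-I)a$. Let $\pi_0$ be the least of the listed numbers $\pi$ and $1-\pi$.

We first steer the chain by choosing the laws of the arrivals. A unit of *class* $l$ is drawn from $\mu'$ conditioned on the $\varepsilon$-ball about $(b_l,\rho_l)$, where $\varepsilon\le\min(\varepsilon_0,\pi_0/4)$. A *flush* consists of $n$ units with independent uniform classes, followed by further units until each class has occurred exactly $n$ times.

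Choose $n$, independently of $\varepsilon$, so that two conditions hold.

- Any given initial unit, or unit within distance $1$ of the list, survives a flush with probability at most $\pi_0/(4p)$. This holds for all large $n$, by Lemma 5 with $q=1/p$.
- The vector $n\rho$ is within $\alpha/m$ of $\mathbb Z^p$. This holds for arbitrarily large $n$, by Dirichlet's approximation theorem.

Begin with a flush. With probability at least $1/2$, it decides all initial units. Read the current balance $S$, and choose at most $m$ listed triples whose values sum to within $\alpha$ of $z^*-S$ modulo $\mathbb Z^p$.

For each chosen triple, send in one unit conditioned on the $\varepsilon$-ball about $(a,\pi)$, and then a flush. By the martingale property, this unit is decided to be the prescribed $I$ by the end of the flush with conditional probability at least $\pi_0-\varepsilon-\pi_0/4\ge\pi_0/2$.

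All stages succeed with probability at least $\frac12(\pi_0/2)^m$. In that case only flush units are carried. In (3), each decided flush unit contributes a term $I_ka_k$ within $\varepsilon$ of $\mathbb Z^p$, and the arrivals of each flush contribute $n\rho+O(\varepsilon)$. So the final balance is within $2\alpha+O(\varepsilon)$ of $z^*+\mathbb Z^p$. The implied constants depend on $n$ and the list, but not on $\varepsilon$.

The $l$th coordinate of the balance is also within $p\varepsilon$ of the sum of the carried values of class $l$. Choose $\alpha$ small and then $\varepsilon$ small. Since $z_l^*$ is not an integer, every class must be carried. At most $p$ units are carried, so each class is carried exactly once, and its value is within $\gamma$ of $z_l^*$. The state is in $O_\gamma$.

The procedure has bounded length, and each step conditions on one of finitely many open balls. Their $\mu'$-measures are bounded below for $\mu'$ near $\mu$. The steered process therefore has bounded likelihood ratio with respect to the unsteered one, which proves the lemma. ∎

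### 3.4 Ergodicity

We use the following standard result [17, Theorems 11.3.4 and 17.1.7]. A set $C$ is *petite* if some mixture of the kernels $P^t(s,\cdot)$ dominates a fixed nonzero measure for all $s\in C$. Suppose that $P\Lambda\le\Lambda-1+b\mathbf 1_C$, where $\Lambda\ge0$ is finite everywhere and bounded on a petite set $C$. Then the chain has a unique invariant probability law. From every starting state, time averages of bounded functions converge almost surely to their invariant means.

Each $C_R$ is petite by Lemmas 7(i) and 8. Let $\Lambda(s)$ be the sum of the expected remaining lifetimes of the units in $s$ with $|a_k|>R$. By Lemma 5, $\Lambda$ is finite. It vanishes on $C_R$, and
$$P\Lambda\le\Lambda-\mathbf 1_{C_R^c}+C\,E_\mu\big[(1+|a|^2)\mathbf 1_{|a|>R}\big].$$
For large $R$ the last term is at most $1/2$, so the result applies to $2\Lambda$. Let $\chi$ be the invariant law.

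For a function $g$ of $y$, a state $s$ and an arrival $\zeta$, the conditional variance of the increment of $M(g)$ is
$$q_g(s,\zeta)=\lambda_+\lambda_-\Big(\sum_kg(y_k)u_k\Big)^2,$$
or zero if there is no cube step. Define
$$\sigma^2(g)=\iint q_g(s,\zeta)\,\chi(ds)\,\mu(d\zeta),\qquad\sigma^2=\sigma^2(\mathrm{id}). \tag{4}$$

Let $Q_n$ be the sum of $q_g$ over the first $n$ steps. If $g$ is bounded, then $Q_n/n\to\sigma^2(g)$ almost surely and in $L^1$, from every state. Indeed, the terms $q_g(s,\zeta)-\int q_g(s,\cdot)\,d\mu$ are bounded martingale differences, and the ergodic theorem handles the rest.

The map $g\mapsto\sigma(g)$ is an $L^2$ seminorm. By (1), $\sigma^2(g)\le(p+1)E_\mu g(y)^2$ for bounded $g$. Fatou's lemma extends this bound to all $g$.

## 4. Proof of Theorem 1

### 4.1 From the skeleton to the population

Let $g$ be bounded and continuous. We show that the actual algorithm satisfies
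$$E|Q_N/N-\sigma^2(g)|\to0. \tag{5}$$

Fix $\delta>0$. By Lemma 5, the expected time spent outside $C_R$ before $\tau$ is at most $C\sum_{|a_k|>R}(1+|a_k|^2)$. By (P), we can fix $R$ so that this is at most $\delta N$ for large $N$.

Take $n$ large. By Lemma 7(iii) and Section 3.4, the regular states with
$$E_s|Q_n/n-\sigma^2(g)|<\delta \tag{6}$$
include a compact set carrying at least half the mass of $\nu$. By Lemma 6(b), the left side of (6), as a function of the state and the admissible arrival law, is continuous at $(s,\mu)$ for regular $s$. So (6) holds on an open set $U$ containing this compact set, for all admissible laws in a neighbourhood $\mathcal U$ of $\mu$.

Shrink $\mathcal U$ and apply Lemmas 7(ii) and 8. From any state of $C_R$, and for any admissible law in $\mathcal U$, the chain hits $U$ within $n_2=n_0+n_1$ steps with probability at least some $c_2>0$. **The constants $n_2$ and $c_2$ do not depend on $n$.**

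Define $\tau$ using this $\mathcal U$. At any stopping time $t<\tau$, the next $n+n_2$ arrivals are within total variation distance $(n+n_2)^2/(\delta N)$ of i.i.d. draws from $\mu_{N,t}$. This law is admissible and lies in $\mathcal U$. So both estimates apply to the actual algorithm, conditionally on the past, up to an error $o(1)$.

Partition time by repeating the following rule until $\tau$ is reached or passed.

- If the state is in $U$, take a *block* of $n$ steps.
- If it is in $C_R\setminus U$, take a *trial*, which lasts until $U$ is hit or $n_2$ steps have passed.
- Otherwise take a single step.

There are at most $N/n$ blocks. The contribution of each block to $Q_N$ differs from $n\sigma^2(g)$ by at most $(\delta+o(1))n$ in conditional mean absolute value.

Each trial hits $U$ with conditional probability at least $c_2/2$. Every successful trial, except possibly the last, is followed by a block. So the expected total length of the trials is at most $2n_2(N/n+1)/c_2$.

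By the choice of $R$ and (2), the expected number of remaining steps is at most $2\delta N+o(N)$. Since $q_g$ is bounded,
$$\limsup_N E|Q_N/N-\sigma^2(g)|\le C_g\Big(\delta+\frac{n_2}{c_2n}\Big).$$
Let $n\to\infty$ and then $\delta\to0$. This proves (5).

### 4.2 The limit law

Use the filtration in which the whole order is known at time zero. Then $M_t(g)$ has bounded increments and predictable quadratic variation $Q_t$. The martingale central limit theorem [14, Corollary 3.1] says that these facts and (5) imply $M_N(g)/\sqrt N\Rightarrow\mathcal N(0,\sigma^2(g))$. Also $EM_N(g)^2/N=EQ_N/N\to\sigma^2(g)$.

Now take $g_K(y)=\max(-K,\min(y,K))$. Both $\limsup_N EM_N(y-g_K)^2/N$ and $|\sigma-\sigma(g_K)|^2$ are at most $(p+1)E_\mu(y-g_K)^2$, which tends to zero as $K\to\infty$. So both conclusions hold for $M_N(y)$. They pass to $Z_N$ because
$$|Z_N-M_N(y)|\le p\max_k|y_k|=o(\sqrt N).$$

### 4.3 Properties of the variance

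Applying (1) to the residuals gives $\sigma^2\le(p+1)\sigma_{DT}^2$.

Lemma 8 implies $\chi(O_\gamma)>0$. In a state of $O_\gamma$, choose $\beta$ with $\beta^\top a_k=y_k$ for the carried units. Normalize $u$ to equal $1$ at the arriving unit $(a,\pi,y)$. Then $\sum y_ku_k=y-\beta^\top a$, and $\lambda_+\lambda_->0$. Thus $\sigma^2=0$ forces $y$ to be $\mu$-a.s. linear in $a$.

Finally, suppose that $e=y-\beta^\top a$ has conditional mean zero given $(a,\pi)$. Run the skeletal chain from the empty state. By Section 3.4 and truncation, $EM_N(y)^2/N\to\sigma^2$. The dynamics ignore $y$, so the cross terms in $M_N(y)^2=M_N(e)^2$ have mean zero. Hence
$$EM_N(y)^2=\sum_kE\big[e_k^2(z_k-\pi_k)^2\big]=\sum_kE\big[e_k^2\{w_k-z_k(1-z_k)\}\big].$$
At most $p$ of the $z_k$ are fractional, and $E\max_ke_k^2=o(N)$. The right side is therefore $N\sigma_{DT}^2+o(N)$. ∎

## 5. Proof of Theorem 3

**(a) Two binary covariates.** Let $(x_1,x_2)$ be uniform on $\{\pm1\}^2$. Take $a=(1,x_1,x_2)$, $\pi=1/2$ and $y=x_1x_2$. Then $\sigma_{DT}^2=1/4$.

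The carried units have distinct types and value $1/2$. If a carried type arrives again, both copies are decided and $M$ does not change. If all four types are present, all four are decided and $M$ changes by $\pm2$.

The number of types present goes from $k$ to $k-1$ with probability $k/4$, and to $k+1$ otherwise. The mean passage times from $k$ to $k+1$, for $k=0,1,2,3$, are $1,\ 5/3,\ 11/3,\ 15$. Their sum is $64/3$. Each passage from $0$ to $4$ adds $4$ to $Q$ and empties the state. Hence
$$\sigma^2=\frac{4}{64/3}=\frac3{16}=\frac34\sigma_{DT}^2 .$$

**(b) Unequal probabilities.** Take $p=1$ and $a=1$. There are two equally likely types: type A has $(\pi,y)=(1/3,1)$ and type B has $(\pi,y)=(2/3,-1)$. Then $\sigma_{DT}^2=2/9$.

Suppose a unit with probability $\pi$ meets a carried value $z$. For $u=(1,-1)$,
$$\lambda_+\lambda_-=f(z,\pi):=\min\{z\pi,(1-z)(1-\pi)\}.$$
The new unit is the one left carried with probability $\pi/(z+\pi)$ if $z+\pi<1$, and with probability $(1-\pi)/(2-z-\pi)$ if $z+\pi>1$. If $z+\pi=1$, both units are decided.

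The carried value is a symmetric walk on $\{0,1/3,2/3\}$ modulo $1$, where $0$ denotes the empty state. Its stationary law is uniform. Let $\alpha(z)$ be the stationary probability of type A given the value $z$. Then
$$\sigma^2=\frac23\sum_z\big[\alpha(z)f(z,\tfrac23)+(1-\alpha(z))f(z,\tfrac13)\big]. \tag{7}$$
The stationarity equations are $\alpha(\frac13)=\frac12+\frac14\alpha(\frac23)$ and $\alpha(\frac23)=\frac14+\frac14\alpha(\frac13)$. They give $\alpha(\frac13)=3/5$ and $\alpha(\frac23)=2/5$. Therefore $\sigma^2=32/135=\frac{16}{15}\sigma_{DT}^2$.

**(c) A non-normal limit.** Let $4$ divide $N$, and take $N/2$ units of each type in (b). Add $N^{-1/2}$ to $\pi_k$ for half the units of each type, and subtract it for the other half. Then (P) holds with the same $\mu$.

Let $\varphi_t$ be the sum of the perturbations of the first $t$ arrivals. The carried value is congruent to $\varphi_t$ modulo $1/3$. The process $\varphi_{\lfloor Ns\rfloor}$ converges to a standard Brownian bridge $B_s$ [2, Theorem 24.1].

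Consider the unperturbed chain of (b), started with its value in $\varphi+\frac13\mathbb Z$. It is a finite chain with a unique stationary law. Its variance rate $v(\varphi)$ is given by (7), summed over the three possible values. The transition formulas show that $v$ is positive, periodic and continuous. This includes $\varphi=0$, because a carried value tending to $0$ or $1$ acts in the limit as the empty state.

For $\varphi=1/6$, the stationarity equations give $\alpha(\frac16)=13/22$, $\alpha(\frac12)=1/2$ and $\alpha(\frac56)=9/22$. Hence $v(1/6)=68/297\ne v(0)$.

Cut time into blocks of a fixed length $n$. Within a block, $\varphi_t$ changes by at most $n/\sqrt N$. By (2), the types in the block are asymptotically independent and fair, apart from a final fraction $\delta$ of the blocks. The ergodic theorem for the finite chains is uniform for $\varphi$ in compact sets avoiding $\frac13\mathbb Z$, and the bridge spends zero time in $\frac13\mathbb Z$. Letting $N\to\infty$, then $n\to\infty$ and $\delta\to0$, we obtain
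$$Q_N/N-W_N\to0\ \text{in probability},\qquad W_N:=\frac1N\sum_tv(\varphi_t)\Rightarrow W:=\int_0^1v(B_s)\,ds .$$

The variable $W_N$ depends only on the order. Applying the martingale central limit theorem conditionally on the order gives $Z_N/\sqrt N\Rightarrow\sqrt W\,X$, where $X$ is standard normal and independent of $W$.

With positive probability the bridge stays near $0$. With positive probability it stays near $1/6$ for almost the whole interval. So $W$ is not constant. The limit has kurtosis $3EW^2/(EW)^2>3$ and is not normal. ∎

## 6. Proof of Theorem 4

We use two published inequalities.

- **Freedman [12].** A martingale started at zero, with increments bounded by $b$ and total conditional variance at most $v$, ever exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2v+2bx))$.
- **Matrix Chernoff without replacement [18, Theorem 2.2].** Suppose $N$ positive semidefinite $p\times p$ matrices have norm at most $\kappa$ and sum to the identity. The sum over a simple random sample of size $r$ has least eigenvalue below $r/(2N)$ with probability at most $p\exp(-r/(8\kappa N))$.

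Change coordinates so that $G$ is the identity. Then $|a_k|^2\le\kappa$, $p\le N\kappa/4$ and $\sum w_ke_ka_k=0$. Put $\eta=K\kappa\log N$ for a large absolute constant $K$. Then $\eta\to0$ and $\eta N\ge1$.

Take a uniformly random order $j_1,\dots,j_N$ and independent uniform variables $U_k$ on $[0,1]$. The skeleton is $J_k=\mathbf 1\{U_k\le\pi_k\}$. Write
$$R_t=\{j_t,\dots,j_N\},\quad r_t=|R_t|,\quad G_t=\sum_{k\in R_t}w_ka_ka_k^\top,\quad g_t=\sum_{k\in R_t}w_ke_ka_k .$$
Let $T$ be the last $t$ with $r_t\ge\eta N$. As long as each step decides exactly its pivot, we may use $j_t$ as the pivot of step $t$.

**Step 1: only pivots are decided.** We maintain the representation
$$z_k=\pi_k-w_ka_k^\top\theta_t\quad(k\in R_t),\qquad\theta_1=0.$$
Call $t\le T$ *good* if, for all $s\le t$,
$$\lambda_{\min}(G_s)\ge r_s/(2N)\quad\text{and}\quad\max_k|a_k^\top\theta_s|\le1/2 .$$
At a good time, $|a_k^\top G_t^{-1}a_j|\le2\kappa N/r_t\le2/(K\log N)\le1/8$ for all $j$ and $k$.

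Put $h_j=w_ja_j^\top G_t^{-1}a_j$. By Lagrange multipliers, the direction for the pivot $j=j_t$ is
$$u_k=\frac{\mathbf 1\{k=j\}-w_ka_k^\top G_t^{-1}a_j}{1-h_j}\qquad(k\in R_t).$$
For $k\ne j$ we have $|u_k|\le w_k/4$ and $|z_k-\pi_k|\le w_k/2$. Since $w_k<\min(\pi_k,1-\pi_k)$, only the pivot reaches the boundary, in either direction. We may therefore set
$$I_j=\mathbf 1\{U_j\le z_j\},\qquad\delta_t=I_j-z_j,\qquad\theta_{t+1}=\theta_t+\frac{\delta_tG_t^{-1}a_j}{1-h_j}.$$
Stop $\theta$ at the first time that is not good. From then on, or after step $T$, the algorithm uses fresh randomness.

Let $E_t$ denote expectation given the past, before $j_t$ is revealed. At a good time $z_k(1-z_k)\le\frac32w_k$ on $R_t$. So for numbers $f_k$ determined by the past,
$$E_t[\delta_t^2f_{j_t}^2]\le\frac{3}{2r_t}\sum_{k\in R_t}w_kf_k^2. \tag{8}$$
It follows that $a_k^\top\theta_t$ is a martingale with increments at most $4/(K\log N)$ and conditional variances at most $4\kappa N/r_t^2$. Its total conditional variance before time $t\le T$ is at most
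$$4\kappa N/r_t\le4/(K\log N). \tag{9}$$
Apply the two inequalities above and take union bounds over $k$ and $t$. For large $K$, the time $T$ is good with probability tending to one.

**Step 2: comparison with the skeleton.** At a good time $t$ with pivot $j$, put
$$\begin{aligned}D_t&=\delta_t\sum_ke_ku_k-e_j(J_j-\pi_j)\\&=e_j\big[(I_j-J_j)-(z_j-\pi_j)\big]+\delta_t\,\frac{h_je_j-g_t^\top G_t^{-1}a_j}{1-h_j}.\end{aligned}$$
Put $D_t=0$ at other times. These are martingale differences.

Given the past and the pivot, $I_j-J_j$ has variance at most $|z_j-\pi_j|$. By Cauchy–Schwarz and (9), the first term of $D_t$ has second moment at most
$$\frac1{r_t}\sum_kw_ke_k^2\,E\big[\mathbf 1\{k\in R_t\}|a_k^\top\theta_t|\big]\le\frac{2\sqrt\kappa\,V_N}{r_t}.$$

The vectors $w_ke_ka_k$ sum to zero. The variance formula for simple random sampling therefore gives $E|g_t|^2\le(r_t/N)\kappa V_N$. By (8), the second term of $D_t$ has second moment at most
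$$\frac C{r_t}\Big[\Big(\frac{\kappa N}{r_t}\Big)^2\frac{r_t}NV_N+\frac N{r_t}E|g_t|^2\Big]\le\frac{C'\kappa V_N}{r_t}.$$
Since $\kappa\le\eta\to0$,
$$E\Big(\sum_{t\le T}D_t\Big)^2\le CV_N\sqrt\eta\,\big(1+\log(1/\eta)\big)=o(V_N).$$

**Step 3: the final stretch.** Suppose $T$ is good, and let $z$ be the vector after step $T$. The balancing constraint gives
$$Z_N-\sum_ke_k(J_k-\pi_k)=\sum_{t\le T}D_t+\sum_{k\in R_{T+1}}y_k(I_k-z_k)-\sum_{k\in R_{T+1}}e_k(J_k-\pi_k).$$
Each unit belongs to $R_{T+1}$ with probability at most $\eta$. The rest of the algorithm preserves the mean, so the conditional mean of $|I_k-z_k|$ is $2z_k(1-z_k)\le4w_k$.

On the event that $T$ is good, the second sum therefore has $L^1$ norm at most $4\eta\sum w_k|y_k|=o(\sqrt{V_N})$. The third sum has second moment at most $\eta V_N$. This proves the coupling. The last assertion of the theorem follows from Lindeberg's theorem. ∎
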